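\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\setlist[enumerate]{label={$(\roman*)$}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\title{Return of the variance: optimal contracts for a sophisticated mean--variance agent, and the failure of linearity}
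\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Holmstr\"om--Milgrom principal--agent model when the agent has mean--variance preferences. Such an agent is time-inconsistent, and their effort is taken to be a sub-game--perfect equilibrium among their successive selves. Incentive compatibility is then expressed by two backward stochastic differential equations, and the principal faces a control problem with a stochastic target constraint, which we remove by duality. When the variance is that of the wage and the cost of effort is quadratic, we obtain the unique optimal contract in terms of a single first-order differential equation. For general convex costs, we prove that linear contracts are never optimal. The surplus lost to moral hazard, which is proportional to the horizon $T$ under exponential utility, is of order $\log T$ when the variance is that of the wage, and of order $\sqrt{T\log T}$ when it is that of the income net of effort costs. Both leading constants are explicit and independent of risk aversion.

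\bigskip
\noindent{\bf Key words:} time inconsistency, mean--variance, moral hazard, sub-game--perfect equilibria, stochastic target constraints, linear contracts.
\end{abstract}

\section{Introduction}

This paper is about moral hazard in continuous time when the agent ranks random incomes by their mean and their variance. The reference model is that of Holmstr\"om and Milgrom \cite{HM87,HM91}. An agent controls the drift of a Brownian output, and a principal, who sees the output but not the effort, offers a terminal payment. If the agent has exponential utility, the best contract is linear in terminal output. This theorem, extended by Sch\"attler and Sung \cite{SS93} and related to discrete time by Hellwig and Schmidt \cite{HS02}, is the usual justification for linear contracts. Under such a contract the agent's certainty equivalent is a mean minus a multiple of a variance, so the model is often described as one with mean--variance preferences. The proof of optimality, however, compares linear contracts with all others, and there the two specifications part ways. We ask what the optimal contract is for an agent who really has mean--variance preferences.

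\medskip
The first difficulty is that such an agent changes their mind. Since Strotz \cite{St55}, a sophisticated agent is modelled as a succession of selves playing a game, a point of view carried over to continuous time by Ekeland and Lazrak \cite{EL06}. Basak and Chabakauri \cite{BC10} applied it to mean--variance portfolio choice, Bj\"ork, Khapko and Murgoci \cite{BKM17} gave a general Markovian theory, and Hern\'andez and Possama\"i \cite{HP23} a non-Markovian one. We refer to \cite{PRP26,WYZZ26} for recent progress. In all these works the agent's reward is given.

\medskip
Much less is known when the reward is to be designed. For time-consistent agents, Sannikov \cite{Sa08} and Cvitani\'c, Possama\"i and Touzi \cite{CPT18} reduce the principal's problem to standard stochastic control, with the agent's continuation utility as a state variable. Djehiche and Helgesson \cite{DH15} allow for variance terms and derive optimality conditions from a maximum principle of mean-field type, which corresponds to pre-commitment. Cetemen, Feng and Urgun \cite{CFU23} consider a principal who discounts non-exponentially. The closest work to ours is that of Hern\'andez and Possama\"i \cite{HP24}, whose agent is sophisticated and has preferences depending on the date of evaluation. They find that the reduction now involves several continuation processes, all generated by the same payment, so that the principal must satisfy a stochastic target constraint. They study three specifications of the utilities, and leave the constrained problem open in general. To our knowledge, the principal's problem had not been solved for a sophisticated mean--variance agent, even in the Holmstr\"om--Milgrom model.

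\medskip
Our starting point is an idea which Possama\"i and Rossato \cite{PR25}, building on \cite[Section 7]{HP23}, use to study $N$-player and mean-field games. When preferences are non-linear in a conditional expectation, one adjoins this conditional expectation to the value process. The non-linearity then becomes a running cost proportional to a quadratic variation, and equilibria are exactly the maximisers of the Hamiltonian in a finite system of backward stochastic differential equations (BSDEs). Contracts are not considered in \cite{PR25}. Read from the principal's side, this system says that the agent's marginal cost of effort is the sum of two terms: the sensitivity $z$ of the expected payment to output, and the sensitivity $y$ of a \emph{burden}, made of the effort and the risk still to be borne. Only $z$ creates variance. The principal can therefore motivate the agent by letting good results lighten the future burden, provided that the burden is exactly exhausted at the horizon. This is the target constraint.

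\medskip
We obtain the following results.
\begin{enumerate}
\item Linear contracts are strictly sub-optimal, for every horizon and every risk aversion.
\item The gap to the first best is asymptotic to $C_0\log T$ if the agent cares about the variance of the wage, and to $C_1\sqrt{T\log T}$ if they care about the variance of the income net of effort costs. The constants $C_0$ and $C_1$ are explicit. With linear contracts the gap is proportional to $T$.
\item In the first case, for quadratic costs and any number of tasks, we compute the principal's value and the unique optimal contract. At each date, the agent supplies a multiple of the Holmstr\"om--Milgrom effort associated with an endogenous risk tolerance, which always exceeds the true one.
\end{enumerate}
Our upper bounds hold under a weak notion of equilibrium. They are matched by contracts which have exactly one bounded equilibrium effort, so that the conclusions do not rest on a favourable choice among equilibria. We do not treat non-exponential discounting, for which the infinite-dimensional problem of \cite{HP24} is not settled here.

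\medskip
Several of our tools have antecedents. Attaching a martingale multiplier to incentive constraints is classical, see Marcet and Marimon \cite{MM19} and Cvitani\'c and Zhang \cite{CZ13}. Linking many decisions through a quota goes back to Radner \cite{Ra85}, see also Jackson and Sonnenschein \cite{JS07}. Spreading a deviation evenly over the remaining time is known to give logarithmic losses in revenue management, see Jasin \cite{Ja14}. The dual problem behind the rate $\sqrt{T\log T}$ is a relative of the maximal variation problem of Mertens and Zamir \cite{MZ77}.

\medskip
Section \ref{sec:setting} describes the model. Section \ref{sec:agent} characterises the agent's equilibria and illustrates the result on linear contracts. Section \ref{sec:principal} states and proves the main results, Theorems \ref{thm:general} and \ref{thm:explicit}. The proofs of the characterisation and of one lemma on differential equations are in the appendices.

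\medskip
{\small\textbf{Notation.} We write $a\cdot a'$ and $|a|$ for the Euclidean product and norm, $\mathrm{I}$ for the identity matrix, and $\cE$ for the stochastic exponential. A random variable \emph{has all moments} if it belongs to $L^q$ for every finite $q$. The letter $C$ denotes a finite constant which may change from line to line.}

\section{Probabilistic setting}\label{sec:setting}

Fix a horizon $T>0$ and a number of tasks $d\geq1$. The output $X$ is the canonical process on the space of continuous $\R^d$-valued paths started at $0$. We denote by $\PP$ the Wiener measure, and by $(\cF_t)_{t\in[0,T]}$ the $\PP$-augmented filtration of $X$. The data are a vector $b\in\R^d\setminus\{0\}$ of output prices, a risk aversion $\gamma>0$, and a cost of effort $c$. A constant invertible volatility can be absorbed by a linear change of variables. The following assumption is in force throughout.

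\begin{assumption}\label{ass:cost}
The function $c:\R^d\longrightarrow\R$ is of class $C^3$, with $c(0)=0$ and $\nabla c(0)=0$, and there is $\kappa\geq1$ such that $\kappa^{-1}\mathrm I\leq D^2c\leq\kappa\mathrm I$.
\end{assumption}

An \emph{effort} is a predictable $\R^d$-valued process $\alpha$ such that $\int_0^t|\alpha_s|^2\dd s<\infty$, $\PP$--a.s., for every $t<T$, and such that $L^\alpha\coloneqq\cE(\int_0^\cdot\alpha_s\cdot\dd X_s)$ is a uniformly integrable martingale on $[0,T)$. Its limit is the density of a probability measure $\PP^\alpha$, which is equivalent to $\PP$ on $\cF_t$ for every $t<T$. Under $\PP^\alpha$, the process
\[
B^\alpha_t\coloneqq X_t-\int_0^t\alpha_s\dd s
\]
is a Brownian motion. We write $\E^\alpha_t$ and $\Var^\alpha_t$ for the conditional expectation and variance given $\cF_t$ under $\PP^\alpha$. The martingale representation property is preserved by this change of measure \cite[Theorem III.5.24]{JS03}. Thus every $\cF_T$-measurable $\zeta\in L^2(\PP^\alpha)$ can be written $\zeta=\E^\alpha[\zeta]+\int_0^T\phi_t\cdot\dd B^\alpha_t$ for a unique square-integrable $\phi$, which we call the \emph{integrand} of $\zeta$.

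\medskip
A \emph{contract} is an $\cF_T$-measurable random variable $\xi$. The pair $(\xi,\alpha)$ is \emph{admissible} if $\xi$ and $\int_0^T|\alpha_t|^2\dd t$ have all moments under $\PP^\alpha$. If $u$ is bounded and predictable and $0\leq t<t+\ell<T$, then $\alpha+u\one_{[t,t+\ell]}$ is again an effort. The density of the associated measure with respect to $\PP^\alpha$ is $\cE(\int_0^\cdot u_s\one_{[t,t+\ell]}(s)\cdot\dd B^\alpha_s)_T$, which has all moments, so this modification preserves admissibility.

\section{The agent's problem}\label{sec:agent}

Fix $\iota\in\{0,1\}$. At time $t$, the agent evaluates an admissible pair by
\begin{equation}\label{eq:J}
J_t(\xi,\alpha)\coloneqq\E^\alpha_t\bigg[\xi-\int_t^Tc(\alpha_s)\dd s\bigg]-\frac\gamma2\Var^\alpha_t\bigg[\xi-\iota\int_t^Tc(\alpha_s)\dd s\bigg].
\end{equation}
For $\iota=0$, effort is a separate disutility and the variance is that of the wage, which is the structure of the criterion in \cite{PR25}. For $\iota=1$, effort has a monetary cost, as in \cite{HM87}.

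\begin{definition}\label{def:eq}
An admissible pair $(\xi,\alpha)$ is an \emph{equilibrium} if, for every $t\in[0,T)$ and every bounded predictable $u$,
\[
\frac1\ell\Big(J_t\big(\xi,\alpha+u\one_{[t,t+\ell]}\big)-J_t(\xi,\alpha)\Big)^+\longrightarrow0\quad\text{in probability, as }\ell\downarrow0.
\]
\end{definition}

\begin{remark}
This is a weak form of the first-order condition of {\rm\cite{EL06,BKM17}}. In {\rm\cite{HP23,PR25}}, the gain from deviating is required to be $o(\ell)$ uniformly. A weak definition makes our upper bounds stronger, while the contracts that we construct satisfy the uniform estimate \eqref{eq:gain} below.
\end{remark}

\subsection{BSDE characterisation of sub-game--perfect equilibria}

To an admissible pair we associate the unique square-integrable solution $(M,z,D,y)$ of
\begin{equation}\label{eq:BSDE}
\begin{aligned}
M_t&=\xi-\iota\int_0^Tc(\alpha_s)\dd s-\int_t^Tz_s\cdot\dd B^\alpha_s,\\
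D_t&=\int_t^Tk_s\dd s+\int_t^Ty_s\cdot\dd B^\alpha_s,\qquad\text{where }k_t\coloneqq(1-\iota)c(\alpha_t)+\frac\gamma2|z_t|^2.
\end{aligned}
\end{equation}
By the Burkholder--Davis--Gundy inequality, $\int_0^T(|z_t|^2+|y_t|^2)\dd t$ has all moments. The process $D$ is the burden mentioned in the introduction. Since the variance in \eqref{eq:J} equals $\E^\alpha_t[\int_t^T|z_s|^2\dd s]$, we have
\begin{equation}\label{eq:value}
J_t(\xi,\alpha)=M_t+\iota\int_0^tc(\alpha_s)\dd s-D_t.
\end{equation}

The next two results are the counterparts of the necessity and sufficiency results of \cite[Section 3.1]{PR25}. We cannot quote these, because our data are unbounded, and we give proofs in Appendix \ref{app:char}.

\begin{proposition}\label{prop:nec}
If $(\xi,\alpha)$ is an equilibrium, then
\begin{equation}\label{eq:IC}
\nabla c(\alpha_t)=z_t+y_t,\quad\dd t\otimes\dd\PP^\alpha\text{\rm--a.e.}
\end{equation}
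\end{proposition}

\begin{proposition}\label{prop:suff}
Let $\alpha$ be an effort, let $z$ and $y$ be predictable processes satisfying \eqref{eq:IC}, and define $k$ as in \eqref{eq:BSDE}. Suppose that $\int_0^T(|\alpha_t|^2+|z_t|^2)\dd t$ has all moments under $\PP^\alpha$, that $|z|+\iota|\alpha|$ is bounded on $[0,t_0]$ for every $t_0<T$, and that for some constant $D_0$
\begin{equation}\label{eq:target}
\int_0^Tk_t\dd t+\int_0^Ty_t\cdot\dd B^\alpha_t=D_0,\quad\PP^\alpha\text{\rm--a.s.}
\end{equation}
Set $\xi\coloneqq D_0+\int_0^Tz_t\cdot\dd B^\alpha_t+\iota\int_0^Tc(\alpha_t)\dd t$. Then $(\xi,\alpha)$ is an equilibrium, $J_0(\xi,\alpha)=0$, and $z$ and $y$ are the processes of \eqref{eq:BSDE}. Moreover, whenever $t+\ell\leq t_0$,
\begin{equation}\label{eq:gain}
J_t\big(\xi,\alpha+u\one_{[t,t+\ell]}\big)-J_t(\xi,\alpha)\leq C\ell^2,\quad\PP\text{\rm--a.s.},
\end{equation}
where $C$ depends only on $\gamma$, $\kappa$, the bound on $|z|+\iota|\alpha|$ over $[0,t_0]$, and $\iota\sup|u|$.
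\end{proposition}

We call an equilibrium \emph{regular} if $\alpha$ and $z$ are bounded on $[0,T]$. The agent's response is then unambiguous, as the following result, also proved in Appendix \ref{app:char}, shows.

\begin{proposition}\label{prop:uniq}
If $(\xi,\alpha)$ is a regular equilibrium, and $(\xi,\alpha')$ is an equilibrium with $\alpha'$ bounded, then $\alpha'=\alpha$, $\dd t\otimes\dd\PP$--a.e.
\end{proposition}

\subsection{An illustrative example: linear contracts}\label{sec:linear}

Let $\xi=\xi_0+w\cdot X_T$ with $w\in\R^d$. The constant effort $(\nabla c)^{-1}(w)$ gives $z=w$ and $y=0$. By Propositions \ref{prop:suff} and \ref{prop:uniq}, it is the only bounded equilibrium effort for $\xi$. Under the constraint $J_0\geq0$, the largest expected profit $\E^\alpha[b\cdot X_T-\xi]$ obtainable in this way is $\bar sT$, where
\begin{equation}\label{eq:sbar}
\bar s\coloneqq\max_{a\in\R^d}\Big\{b\cdot a-c(a)-\frac\gamma2|\nabla c(a)|^2\Big\}>0.
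\end{equation}
This is the value of the Holmstr\"om--Milgrom problem with exponential utility. If effort could be contracted upon, the value would be $s^\star T$, where $s^\star\coloneqq\max_a\{b\cdot a-c(a)\}>\bar s$.

\medskip
We shall use linear contracts to complete other ones. For $w\neq0$, $r\geq0$ and $\rho\in\R$, set
\[
a_w(r)\coloneqq(\nabla c)^{-1}(rw),\qquad\beta_w(r)\coloneqq w\cdot D^2c(a_w(r))^{-1}w,\qquad\mathsf k_w(r,\rho)\coloneqq(1-\iota)c(a_w(r))+\frac\gamma2(r-\rho)^2|w|^2.
\]
The map $a_w$ is of class $C^2$, with $(w\cdot a_w)'=\beta_w>0$ and $(c\circ a_w)'(r)=r\beta_w(r)$. Hence $w\cdot a_w(r)\geq0$, and $\mathsf k_w(\cdot,0)$ is an increasing bijection of $[0,\infty)$.

\medskip
Suppose that bounded processes $(\alpha,z,y)$ satisfying \eqref{eq:IC} are given up to a stopping time $\sigma<T$, together with a constant $D_0$. Put $D_t\coloneqq D_0-\int_0^tk_s\dd s-\int_0^ty_s\cdot\dd B^\alpha_s$, and suppose that $D_\sigma/(T-\sigma)$ is non-negative and bounded. The \emph{linear continuation} consists in taking, after $\sigma$,
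\begin{equation}\label{eq:cont}
\alpha_t=a_b(r),\quad z_t=rb,\quad y_t=0,\qquad\text{where $r$ solves }\mathsf k_b(r,0)=\frac{D_\sigma}{T-\sigma}.
\end{equation}
Then \eqref{eq:IC} and \eqref{eq:target} hold, and Proposition \ref{prop:suff} provides a regular equilibrium.

\section{The principal's problem}\label{sec:principal}

The principal is risk-neutral, and the agent's reservation value is normalised to $0$. We define
\[
\overline V(T)\coloneqq\sup\big\{\E^\alpha[b\cdot X_T-\xi]:(\xi,\alpha)\text{ is an equilibrium and }J_0(\xi,\alpha)\geq0\big\},
\]
and we let $\underline V(T)\leq\overline V(T)$ be the same supremum over regular equilibria. Adding a constant to $\xi$ does not affect incentives. Both values are therefore suprema of the surplus
\begin{equation}\label{eq:S}
S(\xi,\alpha)\coloneqq\E^\alpha[b\cdot X_T-\xi]+J_0(\xi,\alpha)=\E^\alpha\bigg[\int_0^T\big(b\cdot\alpha_t-\iota c(\alpha_t)-k_t\big)\dd t\bigg].
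\end{equation}
Let $a^\star\coloneqq a_b(1)$ be the first-best effort, and set
\[
\lambda\coloneqq\frac1{\beta_b(1)}=\frac1{b\cdot D^2c(a^\star)^{-1}b}.
\]

\begin{theorem}\label{thm:general}
Let Assumption {\rm\ref{ass:cost}} hold, and let $V$ stand for either $\underline V$ or $\overline V$.
\begin{enumerate}
\item For every $T>0$, $\gamma>0$ and $\iota\in\{0,1\}$, we have $V(T)>\bar sT$.
\item If $\iota=0$ then, as $T\to\infty$,
\[
s^\star T-V(T)=\frac{\lambda|b|^2}2\log T+O(1).
\]
The upper bound on $s^\star T-V(T)$ is uniform in $\gamma\in(0,\infty)$.
\item If $\iota=1$ then, as $T\to\infty$,
\[
s^\star T-V(T)=\big(|b|+o(1)\big)\sqrt{T\log T}.
\]
\end{enumerate}
\end{theorem}

We turn to the exact solution for $c(a)=\frac12a\cdot Ka$, with $K$ symmetric and positive definite. For $\vartheta>0$, set
\[
\Phi(\vartheta)\coloneqq\vartheta\,b\cdot K^{-1}(K+\vartheta\mathrm I)^{-1}b=b\cdot K^{-1}b-b\cdot(K+\vartheta\mathrm I)^{-1}b.
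\]
For an agent with risk tolerance $1/\gamma=\vartheta$, the maximiser in \eqref{eq:sbar} is $\vartheta K^{-1}(K+\vartheta\mathrm I)^{-1}b$ and the maximum is $\Phi(\vartheta)/2$. The following lemma is proved in Appendix \ref{app:ode}.

\begin{lemma}\label{lem:ode}
There is a unique non-decreasing $C^1$ function $\theta:(0,\infty)\longrightarrow(0,\infty)$ such that
\begin{equation}\label{eq:ode}
2x^2(\Phi\circ\theta)'(x)=\theta(x)-\frac1\gamma-x\,\Phi(\theta(x)),\quad x>0.
\end{equation}
It is smooth, and $\theta(x)\geq1/\gamma+x\Phi(1/\gamma)$.
\end{lemma}

\begin{theorem}\label{thm:explicit}
Let $\iota=0$ and $c(a)=\frac12a\cdot Ka$. For every $T>0$,
\[
\underline V(T)=\overline V(T)=F(T)\coloneqq\frac12\int_0^T\Phi(\theta(x))\dd x.
\]
Moreover, the equation
\begin{equation}\label{eq:p}
\dd p_t=\eta_t\cdot(\dd X_t-\alpha^\star_t\dd t),\quad p_0=1,\qquad\theta_t\coloneqq\theta\Big(\frac{T-t}{p_t^2}\Big),\quad\eta_t\coloneqq(K+\theta_t\mathrm I)^{-1}b,\quad\alpha^\star_t\coloneqq\frac{\theta_t}{p_t}K^{-1}\eta_t,
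\end{equation}
has a unique positive solution on $[0,T)$. The supremum defining $\overline V(T)$ is attained by the effort $\alpha^\star$ and the contract
\begin{equation}\label{eq:xistar}
\xi^\star\coloneqq T\Phi(\theta(T))-F(T)+\frac1\gamma\int_0^T\frac{\dd p_t}{p_t},
\end{equation}
and by no other pair, up to $\PP^{\alpha^\star}$-null sets.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The effort $\alpha^\star_t$ is $1/p_t$ times the Holmstr\"om--Milgrom effort for the risk tolerance $\theta_t>1/\gamma$. Output above expectations raises $p$, and with it the wage, while poor output lowers $p$.
\item For a single task with $b=K=1$, the function $\psi\coloneqq\Phi\circ\theta$ solves $2x^2\psi'=\psi/(1-\psi)-1/\gamma-x\psi$. Then $\alpha^\star=\psi/p$ and $\dd p=(1-\psi)\dd B^{\alpha^\star}$, with $\psi$ evaluated at $(T-t)/p_t^2$. The value is $T/2-\frac12\log T+O(1)$, against $T/(2+2\gamma)$ for linear contracts.
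\item The effort $\alpha^\star$ is unbounded, and \eqref{eq:xistar} defines $\xi^\star$ only $\PP^{\alpha^\star}$--a.s. This is why we also consider $\underline V$. The proof shows that $F(T)$ is approached by regular equilibria, obtained by switching to a linear contract when $p$ is small or the horizon is near.
\end{enumerate}
\end{remark}

\subsection{Removing the target constraint}

All our upper bounds come from pairing \eqref{eq:target} with a martingale. For $q>0$, set $\pi(q)\coloneqq\max_a\{b\cdot a-qc(a)\}$.

\begin{lemma}\label{lem:dual}
Let $(\xi,\alpha)$ be an equilibrium. Let $p=1+\int_0^\cdot\eta_t\cdot\dd B^\alpha_t$ be a square-integrable $\PP^\alpha$-martingale which is positive on $[0,T)$, and set $q\coloneqq\iota+(1-\iota)p$. Then
\begin{equation}\label{eq:dual}
S(\xi,\alpha)=\E^\alpha\bigg[\int_0^T\Big(b\cdot\alpha_t-q_tc(\alpha_t)-\eta_t\cdot\nabla c(\alpha_t)+\eta_t\cdot z_t-\frac{\gamma p_t}2|z_t|^2\Big)\dd t\bigg].
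\end{equation}
Consequently, whenever the right-hand side below is well defined,
\begin{equation}\label{eq:weak}
S(\xi,\alpha)\leq\E^\alpha\bigg[\int_0^T\Big(\pi(q_t)-\frac{b\cdot\eta_t}{q_t}+\frac{\kappa|\eta_t|^2}{2q_t}+\frac{|\eta_t|^2}{2\gamma p_t}\Big)\dd t\bigg].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:BSDE}, the identity \eqref{eq:target} holds with $D_0=\E^\alpha[\int_0^Tk_t\dd t]$. Multiplying it by $p_T$ and taking expectations gives
\[
\E^\alpha\bigg[\int_0^Tk_t\dd t\bigg]=\E^\alpha\bigg[\int_0^T(p_tk_t+\eta_t\cdot y_t)\dd t\bigg].
\]
We insert this in \eqref{eq:S} and use $y=\nabla c(\alpha)-z$ to get \eqref{eq:dual}. Next, $\eta\cdot z-\gamma p|z|^2/2\leq|\eta|^2/(2\gamma p)$, while $D^2c\leq\kappa\mathrm I$ implies
\[
b\cdot a-qc(a)-\eta\cdot\nabla c(a)\leq b\cdot a-qc\Big(a+\frac\eta q\Big)+\frac{\kappa|\eta|^2}{2q}\leq\pi(q)-\frac{b\cdot\eta}q+\frac{\kappa|\eta|^2}{2q}.\qedhere
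\]
\end{proof}

Since $B^\alpha$ is a Brownian motion under $\PP^\alpha$ for every $\alpha$, any choice of $\eta$ as a functional of $B^\alpha$ gives a bound which is the same for all equilibria.

\subsection{Proof of Theorem \ref{thm:general}}

It is enough to bound $\underline V$ from below and $\overline V$ from above. In Steps 2 to 5, constants do not depend on $T$.

\medskip
\textbf{Step 1: improving on the best linear contract}

\medskip
Let $\bar a$ be a maximiser in \eqref{eq:sbar}. As $\bar s>0$, the vector $w\coloneqq\nabla c(\bar a)$ is not zero. The $C^2$ function
\[
\mathsf S(r,\rho)\coloneqq b\cdot a_w(r)-c(a_w(r))-\frac\gamma2(r-\rho)^2|w|^2
\]
satisfies $\mathsf S(r,0)\leq\bar s=\mathsf S(1,0)$. Hence $\partial_r\mathsf S(1,0)=0$, whereas $\partial_\rho\mathsf S(1,0)=\gamma|w|^2$. Let $\bar k\coloneqq\mathsf k_w(1,0)$. Since $\partial_r\mathsf k_w(1,0)>0$, there are $\delta>0$ and a $C^2$ function $\mathsf r$, defined for $|\chi-\bar k|\leq\delta$ and $|\rho|\leq\delta$, such that $\mathsf r(\bar k,0)=1$ and $\mathsf k_w(\mathsf r(\chi,\rho),\rho)=\chi$. By Taylor's formula,
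\begin{equation}\label{eq:taylor}
\mathsf S(\mathsf r(\chi,\rho),\rho)\geq\bar s+\gamma|w|^2\rho-C\big(|\chi-\bar k|^2+\rho^2\big).
\end{equation}
For $0<\eps\leq\delta/T$, we solve the Lipschitz equation
\[
\dd\chi_t=-\eps w\cdot\Big(\dd X_t-a_w\big(\mathsf r(\chi_t,\eps(T-t))\big)\dd t\Big),\quad\chi_0=\bar k,
\]
up to $\sigma\coloneqq\inf\{t:|\chi_t-\bar k|=\delta\}\wedge T$, and we keep $\chi$ constant afterwards. Define
\[
\rho_t\coloneqq\eps(T-t)\one_{\{t\leq\sigma\}},\quad r_t\coloneqq\mathsf r(\chi_t,\rho_t),\quad\alpha_t\coloneqq a_w(r_t),\quad z_t\coloneqq(r_t-\rho_t)w,\quad y_t\coloneqq\rho_tw.
\]
These processes are bounded, they satisfy \eqref{eq:IC}, and $k=\chi=\bar k-\eps w\cdot B^\alpha_{\cdot\wedge\sigma}$. As $\dd((T-t)\chi_t)=-k_t\dd t-y_t\cdot\dd B^\alpha_t$, the constraint \eqref{eq:target} holds with $D_0=T\bar k$. Proposition \ref{prop:suff} gives a regular equilibrium, and by \eqref{eq:S} and \eqref{eq:taylor} its surplus is at least
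\[
\bar sT+\eps\gamma|w|^2\,\E^\alpha\bigg[\int_0^\sigma(T-t)\dd t\bigg]-C\eps^2.
\]
The expectation tends to $T^2/2$ as $\eps\to0$, which proves $(i)$.

\medskip
\textbf{Step 2: the upper bound for $\iota=0$}

\medskip
We have $\pi'(q)=-c(a_b(1/q))$ and $\pi''(q)=\beta_b(1/q)/q^3$. Thus $\pi$ is of class $C^3$, with $\pi(1)=s^\star$ and $\pi''(1)=1/\lambda$. Since also $0\leq\pi(q)\leq C/q$,
\[
\pi(q)\leq s^\star+\pi'(1)(q-1)+\frac{(q-1)^2}{2\lambda}+C|q-1|^3\Big(1+\frac1q\Big),\quad q>0.
\]
Given any equilibrium, we apply Lemma \ref{lem:dual} with $p=\cE(\int_0^\cdot\nu_t\cdot\dd B^\alpha_t)$, where $\nu_t\coloneqq\lambda b/(1+T-t)$. Then $\eta=p\nu$, and $p_t$ is log-normal with mean $1$ and logarithmic variance
\[
v_t\coloneqq\int_0^t|\nu_s|^2\dd s\leq\frac{\lambda^2|b|^2}{1+T-t}.
\]
Therefore $\E^\alpha[\pi(p_t)]\leq s^\star+v_t/(2\lambda)+Cv_t^{3/2}$, and \eqref{eq:weak} yields
\[
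S(\xi,\alpha)\leq\int_0^T\Big(s^\star+\frac{v_t}{2\lambda}+Cv_t^{3/2}-b\cdot\nu_t+\frac{\kappa+1/\gamma}2|\nu_t|^2\Big)\dd t\leq s^\star T-\frac{\lambda|b|^2}2\log(1+T)+C.
\]

\textbf{Step 3: the lower bound for $\iota=0$}

\medskip
We pay a fixed wage for as long as possible, and we spread the burden evenly over the remaining time. In this step, constants do not depend on $\gamma$ either. Let $T>1$ and $k^\star\coloneqq c(a^\star)$. On $[k^\star/2,3k^\star/2]$, let $\mathsf r$ now denote the inverse of $c\circ a_b$, which is of class $C^2$, and set $\mathsf s(\chi)\coloneqq b\cdot a_b(\mathsf r(\chi))-\chi$. Then $\mathsf s'=1/\mathsf r-1$, $\mathsf r(k^\star)=1$ and $\mathsf r'(k^\star)=\lambda$, so that
\begin{equation}\label{eq:taylor2}
s^\star-\mathsf s(\chi)\leq\frac\lambda2|\chi-k^\star|^2+C|\chi-k^\star|^3.
\end{equation}
We solve
\[
\dd\chi_t=-\frac{\mathsf r(\chi_t)}{T-t}\,b\cdot\big(\dd X_t-a_b(\mathsf r(\chi_t))\dd t\big),\quad\chi_0=k^\star,
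\]
up to $\sigma\coloneqq\inf\{t:|\chi_t-k^\star|=k^\star/2\}\wedge(T-1)$. Before $\sigma$, we take $\alpha=a_b(\mathsf r(\chi))$, $z=0$ and $y=\mathsf r(\chi)b$. Then \eqref{eq:IC} holds and $k=\chi$, so that with $D_0=Tk^\star$ we have $D_t=(T-t)\chi_t$. After $\sigma$ we use the linear continuation \eqref{eq:cont}, along which $b\cdot\alpha-k\geq-\chi_\sigma\geq-3k^\star/2$. The resulting regular equilibrium satisfies
\begin{equation}\label{eq:loss}
s^\star T-S(\xi,\alpha)\leq\E^\alpha\bigg[\int_0^\sigma\big(s^\star-\mathsf s(\chi_t)\big)\dd t\bigg]+C\,\E^\alpha[T-\sigma].
\end{equation}
For $t<T-1$, the martingale $m_t\coloneqq\chi_{t\wedge\sigma}-k^\star$ has quadratic variation at most $C/(T-t)$. Hence $\E^\alpha[|m_t|^j]\leq C(T-t)^{-j/2}$ for $j\in\{1,2,3,4\}$. In particular $\PP^\alpha[\sigma\leq t]\leq C(T-t)^{-2}$, and $\E^\alpha[T-\sigma]\leq C$. Furthermore,
\[
\E^\alpha[m_t^2]\leq|b|^2\int_0^t\frac{1+C\,\E^\alpha[|m_s|]}{(T-s)^2}\dd s\leq\frac{|b|^2}{T-t}+\frac C{(T-t)^{3/2}}.
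\]
By \eqref{eq:taylor2}, the right-hand side of \eqref{eq:loss} is at most $\frac12\lambda|b|^2\log T+C$. Together with Step 2, this proves $(ii)$.

\medskip
\textbf{Step 4: the upper bound for $\iota=1$}

\medskip
Fix $\eps\in(0,1)$ with $\kappa\eps<|b|$, and let $T$ be so large that $\nu\coloneqq(1-\eps)\sqrt{(\log T)/T}<\eps$. Given any equilibrium, set
\[
G_t\coloneqq\exp\Big(\nu\frac b{|b|}\cdot B^\alpha_t-\frac{\nu^2t}2\Big),\qquad\sigma\coloneqq\inf\{t:\nu G_t=\eps\},\qquad p_t\coloneqq G_{t\wedge\sigma}.
\]
Here $q=1$, and $|\eta_t|=\nu G_t\one_{\{t\leq\sigma\}}\leq\eps$. Let $\widehat\PP\coloneqq G_T\PP^\alpha$. For $T$ large, \eqref{eq:weak} gives
\[
s^\star T-S(\xi,\alpha)\geq\nu\Big(|b|-\frac{\kappa\eps}2-\frac\nu{2\gamma}\Big)\int_0^T\E^\alpha\big[G_t\one_{\{t\leq\sigma\}}\big]\dd t\geq\nu T\Big(|b|-\frac{\kappa\eps}2-\frac\nu{2\gamma}\Big)\widehat\PP[\sigma>T].
\]
Under $\widehat\PP$, we have $\log G_t=\nu\widehat W_t+\nu^2t/2$ for a Brownian motion $\widehat W$. The maximum of $\nu\widehat W$ on $[0,T]$ is of order $\sqrt{\log T}$ in probability, and $\nu^2T/2=\frac12(1-\eps)^2\log T$. The barrier is $\log(\eps/\nu)=(\frac12+o(1))\log T$. Thus $\widehat\PP[\sigma>T]$, which does not depend on the equilibrium, tends to $1$. Letting $T\to\infty$ and then $\eps\to0$, we obtain
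\[
\liminf_{T\to\infty}\frac{s^\star T-\overline V(T)}{\sqrt{T\log T}}\geq|b|.
\]

\textbf{Step 5: the lower bound for $\iota=1$}

\medskip
Set $D_0\coloneqq|b|\sqrt{T\log T}$ and $T_1\coloneqq2D_0/(\gamma|b|^2)$, which is smaller than $T$ for $T$ large. We first take $\alpha=a^\star$, $z=0$ and $y=b$. Then $k=0$ and $D_t=D_0-b\cdot(X_t-a^\star t)$. At time
\[
\sigma\coloneqq\inf\{t:|D_t-D_0|=D_0\}\wedge(T-T_1),
\]
we switch to the linear continuation \eqref{eq:cont}, whose parameter satisfies $r^2=D_\sigma T_1/(D_0(T-\sigma))\leq2$. Since $a_b(1)$ is the first-best effort, \eqref{eq:S} gives
\[
s^\star T-S(\xi,\alpha)=D_0+\E^\alpha\Big[(T-\sigma)\big(s^\star-b\cdot a_b(r)+c(a_b(r))\big)\Big]\leq D_0+C\,\E^\alpha\big[(T-\sigma)(r^2-1)^2\big].
\]
The event $\{\sigma<T-T_1\}$ has probability at most $2\exp(-D_0^2/(2|b|^2T))=2/\sqrt T$, and contributes at most $C\sqrt T$. On its complement, $r^2-1=(D_\sigma-D_0)/D_0$, and the contribution is at most $CT_1T/D_0^2\leq C\sqrt T$. Hence $s^\star T-\underline V(T)\leq|b|\sqrt{T\log T}+C\sqrt T$, which proves $(iii)$.\qed

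\subsection{Proof of Theorem \ref{thm:explicit}}

\textbf{Step 1: the dual value function}

\medskip
For $(\tau,p)\in(0,\infty)^2$ and $\eta\in\R^d$, define
\[
\Sigma(\tau,p)\coloneqq pF\Big(\frac\tau{p^2}\Big),\qquad h(p,\eta)\coloneqq\frac1{2p}\Big((b-K\eta)\cdot K^{-1}(b-K\eta)+\frac{|\eta|^2}\gamma\Big).
\]
Write $x=\tau/p^2$ and $\psi=\Phi\circ\theta$, a bounded non-decreasing function. Differentiating and using \eqref{eq:ode}, we find
\begin{equation}\label{eq:der}
\partial_\tau\Sigma=\frac{\psi(x)}{2p},\qquad-\partial_p\Sigma=x\psi(x)-F(x)\in[0,Cx],\qquad p\,\partial^2_{pp}\Sigma=x\psi(x)+2x^2\psi'(x)=\theta(x)-\frac1\gamma.
\end{equation}
Consequently,
\begin{equation}\label{eq:HJB}
\min_{\eta\in\R^d}\Big\{h(p,\eta)+\frac{|\eta|^2}2\partial^2_{pp}\Sigma\Big\}=\frac1{2p}\min_{\eta\in\R^d}\big\{b\cdot K^{-1}b-2b\cdot\eta+\eta\cdot(K+\theta(x)\mathrm I)\eta\big\}=\partial_\tau\Sigma,
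\end{equation}
and the minimiser is $\hat\eta(\tau,p)\coloneqq(K+\theta(x)\mathrm I)^{-1}b$. Lemma \ref{lem:ode} gives $|\hat\eta|\leq C\min(1,1/x)$, so that
\begin{equation}\label{eq:bounds}
\frac{|\hat\eta(\tau,p)|}p\leq\frac C{\sqrt\tau},\qquad\frac{|\hat\eta(\tau,p)|}{p^2}\leq\frac C\tau,\qquad|\theta(x)\hat\eta(\tau,p)|\leq|b|.
\end{equation}

\textbf{Step 2: the upper bound}

\medskip
Let $(\xi,\alpha)$ be an equilibrium, and consider the equation $\dd p_t=\eta_t\cdot\dd B^\alpha_t$, $p_0=1$, with $\eta_t=\hat\eta(T-t,p_t)$. By \eqref{eq:bounds}, the corresponding equation for $\log p$ has locally Lipschitz coefficients which are bounded on $[0,t_0]$ for each $t_0<T$. There is thus a unique positive solution on $[0,T)$. As $\eta$ is bounded, Lemma \ref{lem:dual} applies. Set
\[
\hat a_t\coloneqq\frac{K^{-1}(b-K\eta_t)}{p_t}=\frac{\theta_t}{p_t}K^{-1}\eta_t,\qquad\hat z_t\coloneqq\frac{\eta_t}{\gamma p_t},
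\]
where $\theta_t=\theta((T-t)/p_t^2)$. Completing the squares in \eqref{eq:dual}, we get
\begin{equation}\label{eq:squares}
S(\xi,\alpha)=\E^\alpha\bigg[\int_0^T\Big(h(p_t,\eta_t)-p_t\,c(\alpha_t-\hat a_t)-\frac{\gamma p_t}2|z_t-\hat z_t|^2\Big)\dd t\bigg].
\end{equation}
By It\^o's formula and \eqref{eq:HJB}, the process
\begin{equation}\label{eq:N}
\Sigma(T-t,p_t)+\int_0^th(p_s,\eta_s)\dd s,\quad t<T,
\end{equation}
is a non-negative local martingale started at $F(T)$. Hence $S(\xi,\alpha)\leq F(T)$, and equality forces $\alpha=\hat a$ and $z=\hat z$.

\medskip
\textbf{Step 3: the candidate and its truncations}

\medskip
By \eqref{eq:bounds} again, \eqref{eq:p} has a unique positive solution on $[0,T)$ under $\PP$, adapted to the filtration of $X$. Write $\dd B_t=\dd X_t-\alpha^\star_t\dd t$, and define
\[
z_t\coloneqq\frac{\eta_t}{\gamma p_t},\qquad y_t\coloneqq\Big(\theta_t-\frac1\gamma\Big)\frac{\eta_t}{p_t},\qquad D_t\coloneqq-\partial_p\Sigma(T-t,p_t)\geq0.
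\]
Then $z+y=K\alpha^\star$, which is \eqref{eq:IC}, and $k_t=h(p_t,\eta_t)/p_t$. Differentiating \eqref{eq:HJB} in $p$, and using that $\hat\eta$ is the minimiser, we obtain
\[
\partial^2_{\tau p}\Sigma=-\frac{h(p,\hat\eta)}p+\frac{|\hat\eta|^2}2\partial^3_{ppp}\Sigma.
\]
It\^o's formula and \eqref{eq:der} then give
\begin{equation}\label{eq:D}
\dd D_t=-k_t\dd t-y_t\cdot\dd B_t,\qquad D_0=T\psi(T)-F(T).
\end{equation}
For $n$ large, let $\sigma_n\coloneqq\inf\{t:p_t\leq1/n\}\wedge(T-1/n)$. These times increase to $T$, $\PP$--a.s. Up to $\sigma_n$, the processes $\alpha^\star$, $z$ and $y$ are bounded, and $D_{\sigma_n}/(T-\sigma_n)\leq Cn^2$ by \eqref{eq:der}. The linear continuation after $\sigma_n$ therefore defines a regular equilibrium $(\xi^n,\alpha^n)$, with the same $D_0$ for all $n$. We have
\[
\E^\PP\big[L^{\alpha^\star}_{\sigma_n}\log L^{\alpha^\star}_{\sigma_n}\big]=\frac12\E^{\alpha^n}\bigg[\int_0^{\sigma_n}|\alpha^\star_t|^2\dd t\bigg]\leq\kappa\,\E^{\alpha^n}\bigg[\int_0^{\sigma_n}k_t\dd t\bigg]\leq\kappa D_0.
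\]
The martingale $(L^{\alpha^\star}_{\sigma_n})_n$ is thus uniformly integrable. It follows that $\alpha^\star$ is an effort, and $B=B^{\alpha^\star}$.

\medskip
\textbf{Step 4: optimality and uniqueness}

\medskip
We work under $\PP^{\alpha^\star}$. Since $|y|^2\leq|K\alpha^\star|^2\leq2\kappa k$, equation \eqref{eq:D} shows that
\[
\exp\bigg(\frac{D_t}{2\kappa}+\frac1{4\kappa}\int_0^tk_s\dd s\bigg),\quad t<T,
\]
is a supermartingale. As $D\geq0$, the variable $\int_0^Tk_t\dd t$ has an exponential moment. Next, $p=\cE(\gamma\int_0^\cdot z_t\cdot\dd B_t)$ and $\int_0^T|z_t|^2\dd t<\infty$, so that $p$ has a positive limit at $T$. By \eqref{eq:der}, $D_t\to0$ as $t\to T$, which is \eqref{eq:target}. Finally, $|z_t|\leq C/\sqrt{T-t}$ by \eqref{eq:bounds}. Proposition \ref{prop:suff} applies, and shows that $(\xi^\star,\alpha^\star)$ is an equilibrium with $J_0(\xi^\star,\alpha^\star)=0$.

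\medskip
For this pair, the two squares in \eqref{eq:squares} vanish. The local martingale \eqref{eq:N} has integrand $-D\eta$, with $\eta$ bounded and $D_t=\E^{\alpha^\star}_t[\int_t^Tk_s\dd s]$, so it is bounded in $L^2$. Moreover, $\Sigma(T-t,p_t)\leq C(T-t)/p_t$ tends to $0$. Hence $S(\xi^\star,\alpha^\star)=F(T)=\overline V(T)$.

\medskip
The measures $\PP^{\alpha^n}$ and $\PP^{\alpha^\star}$ agree on $\cF_{\sigma_n}$, and both $b\cdot\alpha^n$ and $b\cdot\alpha^\star$ are non-negative. By monotone convergence,
\[
S(\xi^n,\alpha^n)\geq\E^{\alpha^\star}\bigg[\int_0^{\sigma_n}b\cdot\alpha^\star_t\dd t\bigg]-D_0\xrightarrow[n\to\infty]{}S(\xi^\star,\alpha^\star),
\]
and therefore $\underline V(T)=F(T)$.

\medskip
Lastly, let $(\xi,\alpha)$ attain $\overline V(T)$. Then $J_0(\xi,\alpha)=0$ and $S(\xi,\alpha)=F(T)$. By Step 2, $\alpha=\hat a$ and $z=\hat z$, so the process $p$ of that step solves \eqref{eq:p}. Thus $\alpha=\alpha^\star$, and $\xi=\xi^\star$ by \eqref{eq:BSDE} and \eqref{eq:value}.\qed

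\appendix

\section{Proofs of the BSDE characterisation}\label{app:char}

We begin with an exact formula for the gain from a deviation.

\begin{lemma}\label{lem:gain}
Let $(\xi,\alpha)$ be admissible, let $u$ be bounded and predictable, and let $t<t'\coloneqq t+\ell<T$. Set $\alpha'\coloneqq\alpha+u\one_{[t,t']}$, $\delta c\coloneqq c(\alpha')-c(\alpha)$, and
\[
I\coloneqq\int_t^{t'}z_s\cdot\dd B^{\alpha'}_s,\qquad R\coloneqq\int_t^{t'}(z_s\cdot u_s-\iota\,\delta c_s)\dd s.
\]
Then
\begin{equation}\label{eq:exact}
J_t(\xi,\alpha')-J_t(\xi,\alpha)=\E^{\alpha'}_t\bigg[\int_t^{t'}\big((z_s+y_s)\cdot u_s-\delta c_s\big)\dd s\bigg]-\gamma\,\E^{\alpha'}_t[IR]-\frac\gamma2\Var^{\alpha'}_t[R].
\end{equation}
\end{lemma}

\begin{proof}
Let $Y\coloneqq J(\xi,\alpha)$. The measures $\PP^\alpha$ and $\PP^{\alpha'}$ have the same conditional expectations given $\cF_{t'}$. In particular,
\[
\E^{\alpha'}_{t'}\bigg[\xi-\iota\int_0^Tc(\alpha'_s)\dd s\bigg]=M_{t'}-\iota\int_t^{t'}\delta c_s\dd s=M_t+I+R.
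\]
The law of total variance therefore gives
\[
J_t(\xi,\alpha')=\E^{\alpha'}_t\bigg[Y_{t'}-\int_t^{t'}c(\alpha'_s)\dd s\bigg]-\frac\gamma2\Var^{\alpha'}_t[I+R].
\]
By \eqref{eq:BSDE} and \eqref{eq:value}, on $[t,t']$ we have
\[
\dd Y_s=\Big(c(\alpha_s)+\frac\gamma2|z_s|^2+(z_s+y_s)\cdot u_s\Big)\dd s+(z_s+y_s)\cdot\dd B^{\alpha'}_s.
\]
The stochastic integrals are $\PP^{\alpha'}$-martingales, since their brackets have all moments. We conclude by expanding the variance, using $\E^{\alpha'}_t[I]=0$ and $\E^{\alpha'}_t[I^2]=\E^{\alpha'}_t[\int_t^{t'}|z_s|^2\dd s]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nec}]
Take $u\in\R^d$ constant and $\ell\leq1$. Norms are computed under $\PP^\alpha$. The density $\mathcal D_\ell$ of $\PP^{\alpha'}$ with respect to $\PP^\alpha$ tends to $1$ in every $L^q$ as $\ell\to0$. Set
\[
A_\ell\coloneqq\int_t^{t+\ell}\big(1+|z_s|^2+|\alpha_s|^2\big)\dd s.
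\]
As $|\delta c|\leq C(1+|\alpha|)$, we have $R^2\leq C\ell A_\ell$. The last two terms of \eqref{eq:exact} are then bounded by $C\sqrt\ell\,\E^{\alpha'}_t[A_\ell]$. For a.e. $t$ we have $\|A_\ell\|_1=O(\ell)$, and by H\"older's inequality
\[
\big\|\E^{\alpha'}_t[A_\ell]\big\|_1\leq\|\mathcal D_\ell\|_4\|A_\ell\|_{4/3}\leq C\|A_\ell\|_1^{2/3}\|A_\ell\|_4^{1/3}=O(\ell^{2/3}).
\]
These two terms are thus $o(\ell)$ in $L^1$. The process $\phi\coloneqq(z+y)\cdot u-c(\alpha+u)+c(\alpha)$ is square-integrable. By Lebesgue's differentiation theorem, $\ell^{-1}\int_t^{t+\ell}\phi_s\dd s\to\phi_t$ in $L^2$ for a.e. $t$. For such $t$, the right-hand side of \eqref{eq:exact} divided by $\ell$ converges to $\phi_t$ in $L^1$, and Definition \ref{def:eq} implies $\phi_t\leq0$. Letting $u$ range over a countable dense set, we see that $\alpha_t$ maximises $a\longmapsto(z_t+y_t)\cdot a-c(a)$ almost everywhere, which is \eqref{eq:IC}.
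\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:suff}]
The pair is admissible. The definition of $\xi$ and \eqref{eq:target} identify $z$ and $y$ with the processes of \eqref{eq:BSDE}, and give $M_0=D_0$. Hence $J_0(\xi,\alpha)=0$. Let $\bar z$ bound $|z|+\iota|\alpha|$ on $[0,t_0]$, and set
\[
C'\coloneqq\bar z+\iota\kappa(\bar z+\sup|u|),\qquad U\coloneqq\E^{\alpha'}_t\bigg[\int_t^{t+\ell}|u_s|^2\dd s\bigg]^{1/2}.
\]
By \eqref{eq:IC} and Assumption \ref{ass:cost}, $(z+y)\cdot u-\delta c\leq-|u|^2/(2\kappa)$. Moreover $|R|\leq C'\int_t^{t+\ell}|u_s|\dd s$, so that $|\E^{\alpha'}_t[IR]|\leq\bar zC'\ell U$. The right-hand side of \eqref{eq:exact} is at most
\[
-\frac{U^2}{2\kappa}+\gamma\bar zC'\ell U\leq\frac\kappa2(\gamma\bar zC')^2\ell^2.
\]
This is \eqref{eq:gain}, which implies that $(\xi,\alpha)$ is an equilibrium.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:uniq}]
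We mark with a prime the processes associated with $(\xi,\alpha')$, and we set $u\coloneqq\alpha'-\alpha$ and $\delta c\coloneqq c(\alpha')-c(\alpha)$. The processes $u$, $z$ and $y=\nabla c(\alpha)-z$ are bounded. We substitute $\dd B^\alpha=\dd B^{\alpha'}+u\,\dd t$ in \eqref{eq:BSDE}. This shows that, under $\PP^{\alpha'}$, the processes $z'-z$ and $y-y'$ are the integrands of
\[
\int_0^T(z_t\cdot u_t-\iota\,\delta c_t)\dd t\qquad\text{and}\qquad\int_0^T(k'_t-k_t-y_t\cdot u_t)\dd t,
\]
respectively. The functions integrated are bounded by $C|u|$ and by $C(|u|+|z'-z|+|z'-z|^2)$.

\medskip
Suppose that $u=0$ and $z'=z$ a.e. on $[t_1,T]$, which holds for $t_1=T$. For $\eps\in(0,1)$, let $\|\phi\|^2$ be the supremum over $t\in[(t_1-\eps)^+,t_1]$ of $\|\E^{\alpha'}_t[\int_t^{t_1}|\phi_s|^2\dd s]\|_\infty$. Conditioning gives the energy inequality $\E^{\alpha'}_t[(\int_t^{t_1}|\phi_s|^2\dd s)^2]\leq2\|\phi\|^4$. Bounding conditional variances by conditional second moments, we obtain
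\[
\|z'-z\|\leq C\sqrt\eps\|u\|,\qquad\|y'-y\|\leq C\sqrt\eps\big(\|u\|+\|z'-z\|\big)+C\|z'-z\|^2.
\]
By \eqref{eq:IC} for both pairs, $|u|\leq\kappa(|z'-z|+|y'-y|)$. As $\|u\|\leq C$, it follows that $\|u\|\leq C\sqrt\eps\|u\|$, with $C$ independent of $t_1$ and $\eps$. For $\eps$ small we get $u=0$ and $z'=z$ on $[(t_1-\eps)^+,T]$, and finitely many such steps cover $[0,T]$.
\end{proof}

\section{The differential equation}\label{app:ode}

\begin{proof}[Proof of Lemma \ref{lem:ode}]
In an orthonormal basis diagonalising $K$, with eigenvalues $\kappa_i\leq\kappa$, we have
\[
\Phi(\vartheta)=\sum_{i=1}^d\frac{b_i^2\vartheta}{\kappa_i(\kappa_i+\vartheta)}.
\]
Thus $\Phi$ is increasing and bounded, and for $\vartheta\geq1/\gamma$
\[
0<\Phi'(\vartheta)\leq\frac{|b|^2}{\vartheta^2},\qquad\vartheta\Phi'(\vartheta)\leq\varrho\,\Phi(\vartheta),\qquad\text{where }\varrho\coloneqq\frac{\kappa\gamma}{1+\kappa\gamma}<1.
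\]
On $[1/\gamma,\infty)$, let $\Gamma(\vartheta)\coloneqq(\vartheta-1/\gamma)/\Phi(\vartheta)$. Then $\Gamma\Phi'\leq\varrho$, and $\Phi\Gamma'=1-\Gamma\Phi'\geq1-\varrho$. Hence $\Gamma$ is a smooth increasing bijection onto $[0,\infty)$. In terms of $w\coloneqq\Gamma\circ\theta$, equation \eqref{eq:ode} reads
\begin{equation}\label{eq:w}
w'(x)=H(w(x))\frac{w(x)-x}{2x^2},\qquad\text{where }H\coloneqq\frac{\Phi\Gamma'}{\Phi'}\circ\Gamma^{-1}.
\end{equation}
Since $\Gamma^{-1}(w)\geq w\Phi(1/\gamma)$, we have $H(w)\geq\delta w^2$ with $\delta\coloneqq(1-\varrho)\Phi(1/\gamma)^2/|b|^2$.

\medskip
\emph{Existence.} Along a solution of \eqref{eq:w}, we have $w'=0$ when $w=x$, and $w'\geq2$ when $w=x+4/\delta$. The strip $\{x\leq w\leq x+4/\delta\}$ is therefore invariant as $x$ decreases. For each integer $n\geq1$, the solution with $w(n)=n$ exists on $(0,n]$ and stays in the strip. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a solution on $(0,\infty)$ which lies in the strip. This solution is smooth and non-decreasing, and so is $\theta=\Gamma^{-1}\circ w$.

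\medskip
\emph{Lower bound and uniqueness.} For any non-decreasing solution, the right-hand side of \eqref{eq:ode} is non-negative. Hence $\theta(x)\geq1/\gamma+x\Phi(\theta(x))$. This gives the stated bound, as well as $\Gamma(\theta(x))\geq x$. Let $\theta_1$ and $\theta_2$ be two such solutions. For $\vartheta$ between $\theta_1(x)$ and $\theta_2(x)$, we have $x\Phi'(\vartheta)\leq\Gamma(\vartheta)\Phi'(\vartheta)<1$, so that $\vartheta\longmapsto\vartheta-x\Phi(\vartheta)$ is increasing there. By \eqref{eq:ode}, $|\Phi\circ\theta_1-\Phi\circ\theta_2|$ is non-decreasing. It tends to $0$ at infinity, because both $\theta_1$ and $\theta_2$ tend to infinity. Therefore $\theta_1=\theta_2$.
\end{proof}

\end{document}
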